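\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Jac{Jac}
\DeclareMathOperator\Sym{Sym}
\def\X{\mathcal C}
\def\V{\mathcal V}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\FF{\mathbb F}
\def\p{\mathfrak p}
\def\oG{\overline G}
\def\one{\mathbf 1}
\def\<{\langle}
\def\>{\rangle}

\title{Generalized superelliptic curves with many automorphisms and CM Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study cyclic covers $y^n=\prod(x-x_i)^{l_i}$, with arbitrary exponents, whose covering group is central in a group of automorphisms with triangular quotient. When the reduced group is $A_4$, $S_4$ or $A_5$ there are infinitely many such curves, and we prove that exactly ten of them have a Jacobian with complex multiplication. For odd $n$ we decide the question for every reduced group. The converse of Streit's criterion follows in all these cases.
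\end{abstract}

\maketitle

\section{Introduction}

A smooth projective complex curve $\X$ of genus at least $2$ has \emph{many automorphisms} if it cannot be deformed together with its automorphism group. Equivalently, for some $G\subseteq\Aut(\X)$ the map $\X\to\X/G$ is a cover of $\P^1$ with three branch points. Oort asked whether the Jacobian of such a curve must have complex multiplication (CM). It need not, so the problem is to decide when it does. Streit \cite{St} proved that $\Jac\X$ has CM if $\Aut(\X)$ fixes no nonzero vector of $\Sym^2H^0(\X,\Omega^1)$. We call this condition \emph{Streit's criterion}.

M\"uller and Pink \cite{MP} settled the problem for hyperelliptic curves. Obus and Shaska \cite{OS} settled it for superelliptic curves $y^n=f(x)$ with $f$ separable, and found that CM is then equivalent to Streit's criterion. Their main theorem concerns a list of $68$ curves, treated with the help of a computer. They asked whether their results extend to the generalized superelliptic curves of \cite{HQS}, where $f$ may have multiple roots. Later work deals with particular series of groups: $C_2^2\rtimes C_m$ in \cite{RC}, metacyclic and dicyclic groups in \cite{Ya}, and Heisenberg groups in \cite{No}.

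In this paper a \emph{generalized superelliptic curve with many automorphisms} is a curve $\X$ of genus at least $2$, together with groups $H\subseteq G\subseteq\Aut(\X)$, such that $H$ is cyclic and central in $G$, $\X/H\cong\P^1$, and $\X\to\X/G$ has three branch points. Its \emph{level} is $n=|H|$ and its \emph{reduced group} is $\oG=G/H$. Each of the groups $\oG=A_4,S_4,A_5$ now gives an infinite family with two independent exponents, so the curves cannot be examined one at a time.

\begin{thm}\label{Tintro}
Let $\X$ be a generalized superelliptic curve with many automorphisms. Assume that $\oG$ is not dihedral, or that $n$ is odd. The following are equivalent.
\begin{enumerate}
\item $\Jac\X$ has CM.
\item $\X$ satisfies Streit's criterion.
\item $\X$ is an abelian cover of $\P^1$ with three branch points, or one of the ten curves of Table~\ref{Tcm}.
\end{enumerate}
\end{thm}

Nine of the ten curves occur in \cite{OS}. Thus allowing arbitrary exponents for $A_4$, $S_4$ and $A_5$ adds exactly one CM curve, which has genus $7$. We do not settle the case of a dihedral group (including $C_2\times C_2$) with even level.

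The main tool is a criterion for prime power level $n=\ell^j$ (Proposition~\ref{Pcomm}). Modulo $(1-\zeta_n)^2$, Galois acts on the Tate module by explicit matrices built from the differences of the branch points, and CM forces these matrices to commute. They fail to commute because the branch points cluster in incompatible ways at different primes, or because certain units are not $\ell$-th powers. The formula behind this comes from the Galois action on fundamental groups studied by Ihara and Anderson \cite{Ih,AI}. The use of $(1-\zeta_n)$-torsion to control endomorphisms goes back to Zarhin \cite{Za}. For composite levels we also use stable reduction at primes dividing $n$, in the manner of \cite{CMc}, and $p$-adic primitives of differentials, in the manner of \cite{Co}.

For $n=2$ we quote \cite{MP}. Everything else is proved by hand, without using the computations of \cite{OS}.

\section{Preliminaries}

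\subsection{Jacobians with CM}
We say that a curve has CM if its Jacobian does.

\begin{lem}\label{LCM}
Let $\X$ be a CM curve over a number field $k$, and let $J=\Jac\X$.
\begin{enumerate}
\item Every curve dominated by $\X$ has CM.
\item At every finite place, the dual graph of a semistable reduction of $\X$ is a tree, and $J$ reduces to the product $\bar J$ of the Jacobians of the components. An inertia element $\gamma$ acts on the Tate modules prime to the residue characteristic through an automorphism $\bar\gamma$ of the stable reduction.
\item The identity component of the Zariski closure of the $\ell$-adic Galois image is the Mumford--Tate group, which is a torus.
\item If $k=\Q$ and $\X$ has good reduction at $r$, then every Frobenius eigenvalue at a prime of good reduction has a power lying in a fixed number field unramified at $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1)--(3) are standard; see \cite{Sh,ST} and \cite[\S9.2]{BLR}. For (4), let $L$ be the field of definition of all endomorphisms of $J$. It is Galois over $\Q$. It is unramified at $r$, because inertia at $r$ acts trivially on the Tate module. It contains the reflex fields of the simple factors of $J$, hence their Galois closures, hence all conjugates of the CM fields. A power of Frobenius lies in the product of these CM fields.
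\end{proof}

\subsection{Cyclic covers}
Let $\mu:\P^1\to\Q/\Z$ have finite support $B$, sum zero and order $n$. Write $\mu_i=l_i/n$ for its value at $x_i\in B$, and let $\X_\mu$ be the curve $y^n=\prod(x-x_i)^{l_i}$. If $\phi$ is a nonconstant rational function and $\phi^*\nu$ is a multiple of $\mu$, then $\X_\mu$ dominates $\X_\nu$.

The characters of the covering group $H$ correspond to the multiples $\nu$ of $\mu$. Let $\<\cdot\>$ be the fractional part, and put $h(\nu)=\sum\<\nu_i\>-1$ for $\nu\neq0$. The holomorphic differentials belonging to $\nu$ are
\begin{equation}\label{Eforms}
P(X,Y)\prod_i\Lambda_i(X,Y)^{-\<\nu_i\>}\,(X\,dY-Y\,dX),\qquad \deg P=h(\nu)-1,
\end{equation}
where $P$ is a binary form and $\Lambda_i$ is a linear form vanishing at $x_i$. The corresponding eigenspace $H^1_\nu$ of $H^1(\X_\mu)$ has dimension $h(\nu)+h(-\nu)=|\operatorname{supp}\nu|-2$. The \emph{primitive part} of $\Jac\X_\mu$ is the abelian subvariety on which $H$ acts through faithful characters.

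\section{Generalized superelliptic curves with many automorphisms}

\subsection{Equations}
If $\oG$ is cyclic, then $G$ is abelian. Otherwise $\P^1\to\P^1/\oG$ already has three branch points, so $\X=\X_\mu$ with $\mu$ supported on the three non-free orbits of $\oG$. Centrality of $H$ means that $\mu$ is constant on orbits \cite[Thm.~1]{HQS}. Conversely, for every such $\mu$ the group $\oG$ lifts to $\X_\mu$.

If $\oG$ is dihedral of order $2m\ge4$, then $\mu$ takes a value $a$ on $\{0,\infty\}$, a value $b$ on $\{x^m=1\}$ and a value $c$ on $\{x^m=-1\}$, with $2a+m(b+c)=0$.

If $\oG$ is $A_4$, $S_4$ or $A_5$, the orbits are the vertices $\V$, face centres $\F$ and edge midpoints $\E$ of a tetrahedron, octahedron or icosahedron on the sphere. We write $\mu=(v,f,e)$ for the three values. They satisfy, respectively,
\begin{equation}\label{Esum}
4v+4f+6e=0,\qquad 6v+8f+12e=0,\qquad 12v+20f+30e=0.
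\end{equation}
For $A_4$ we identify $(v,f,e)$ with $(f,v,e)$, which gives an isomorphic curve. We use the following polynomials from \cite{MP}:
\begin{gather*}
p_4,\,q_4=x^4\pm2\sqrt{-3}\,x^2+1,\quad t_4=x(x^4-1),\quad r_4=x^{12}-33x^8-33x^4+1,\\
s_5=x(x^{10}+11x^5-1),\quad t_5=x^{30}+522x^{25}-10005(x^{20}+x^{10})-522x^5+1.
\end{gather*}
In these coordinates the three orbits are rational over $\Q(\zeta_{120})$. The binary polyhedral group multiplies the form of each orbit by roots of unity, so $G$ is defined over a cyclotomic field.

\begin{table}[ht]
\caption{The CM curves with reduced group $A_4$, $S_4$ or $A_5$.}\label{Tcm}
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$\oG$ & $\mu$ & Equation & Genus\\ \hline\hline
$A_4$ & $(\frac14,0,0)$ & $y^4=p_4$ & $3$\\
$A_4$ & $(\frac12,0,\frac12)$ & $y^2=p_4t_4$ & $4$\\
$A_4$ & $(\frac14,\frac12,0)$ & $y^4=p_4q_4^2$ & $7$\\ \hline
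$S_4$ & $(\frac1n,0,0)$, $n=2,3,6$ & $y^n=t_4$ & $2,4,10$\\
$S_4$ & $(0,0,\frac12)$ & $y^2=r_4$ & $5$\\
$S_4$ & $(\frac12,0,\frac12)$ & $y^2=r_4t_4$ & $8$\\ \hline
$A_5$ & $(\frac13,0,0)$ & $y^3=s_5$ & $10$\\
$A_5$ & $(0,0,\frac12)$ & $y^2=t_5$ & $14$\\ \hline
\end{tabular}
\end{table}

Let $g_1,g_2,g_3\in G$ be the three local monodromies. A nontrivial irreducible representation $\rho$ of $G$ occurs in $H^1(\X)$ with multiplicity
\begin{equation}\label{Emult}
\dim\rho-\textstyle\sum_j\dim\rho^{g_j}.
\end{equation}
Since $\rho$ is a projective representation of $\oG$, this is at most $2,3,4,6$ for $\oG$ dihedral, $A_4$, $S_4$, $A_5$ respectively.

\subsection{Minimal cases}
Call a triple \emph{listed} if it is a multiple of an entry of Table~\ref{Tcm}. For $A_4$ we also count the multiples of $(0,0,\frac16)$, which give the curves $y^n=t_4$ again.

\begin{table}[ht]
\caption{The minimal unlisted triples.}\label{Tmin}
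\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|l|l|}
\hline
$\oG$ & $n$ & $\mu$ & No CM by\\ \hline\hline
any & $2$ & unlisted & \cite[Table 1]{MP}\\
any & odd prime & unlisted & Prop.~\ref{Podd}\\
$A_4$ & $9$ & $3v=3f=0$, $v\ne0$ & Prop.~\ref{Podd}\\
$S_4,A_5$ & $9$ & $3f=3e=0$, $f\ne0$ & Prop.~\ref{Podd}\\
$S_4$ & $4$ & $(v,f,\frac14)$, $2v=2f=0$ & Prop.~\ref{P4S}\\
$A_4$ & $4$ & $(\frac14,0,\frac12)$, $(\frac14,\frac12,\frac12)$ & Prop.~\ref{P4A}\\
$A_4$ & $6$ & $(\frac12,0,\frac13)$, $(\frac12,0,\frac16)$ & Prop.~\ref{P6A}\\
$S_4$ & $6$ & $(\frac13,0,\frac12)$, $(\frac16,0,\frac12)$ & Prop.~\ref{P6S}\\
$A_5$ & $6$ & $(\frac13,0,\frac12)$ & Prop.~\ref{P6S}\\ \hline
\end{tabular}
\end{table}

\begin{lem}\label{Lmin}
Every unlisted triple has a multiple in Table~\ref{Tmin}.
\end{lem}

\begin{proof}
We may assume that $\mu$ is unlisted and that $p\mu$ is listed for every prime $p\mid n$. Listed triples have order dividing $4$ or $6$, so $n$ is prime or $n\in\{4,6,8,9,12\}$. Listed triples of order $4$ exist only for $A_4$. If $n=8$ we get $4v=\frac12$ and $4f=6e=0$, contradicting \eqref{Esum}. If $n=12$ we get $2\mu=(0,0,\pm\frac16)$, and then $3\mu$ is unlisted. If $n=6$, then $\mu$ is a sum of listed triples of orders $2$ and $3$. If $n=4$ or $9$, divide the listed triples of order $2$ or $3$ by that prime and impose \eqref{Esum}. This gives the table.
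\end{proof}

\subsection{The polyhedra modulo $2$ and $3$}
For a prime $\p$ of $\overline\Q$ over $p$, let $v_\p$ be the valuation with $v_\p(p)=1$, and let $\bar\p$ be the complex conjugate prime. If $\theta_{ij}$ is the angle between two points of the sphere, then
\begin{equation}\label{Echord}
|x_i-x_j|^2=\tfrac12(1+|x_i|^2)(1+|x_j|^2)(1-\cos\theta_{ij}).
\end{equation}

\begin{lem}\label{Ltree}
\begin{enumerate}
\item Let $\oG=S_4$ or $A_5$ and $\p\mid3$. For an axis $a$ of order $3$, let $\F_a$ be its two poles. There are a partition of $\E$ into triples $T_a$ and coordinates $z_a$, related by substitutions with good reduction at $\p$, in which
\[
\F_a=\{\pm\sqrt{-3}\},\qquad T_a=\{0,\pm3\},\qquad (z_a\mapsto-z_a)\in\oG .
\]
The sets $T_a\cup\F_a$ and the points of $\V$ lie in pairwise distinct residue classes.
\item The triples $T'_a$ for $\bar\p$ are the antipodes of the $T_a$. Each point of $\E$ is the unique point $(a,b)$ of some $T_a\cap T'_b$. These pairs are the oriented edges of the complete graph $K_4$ for $S_4$, and of the Petersen graph for $A_5$.
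\item Let $\oG=A_5$ and $\p\mid2$. The points of $\F$ can be labelled by the oriented edges $(a,b)$ of $K_5$ so that, in a suitable coordinate, two points of $\V\cup\F$ are congruent only if they lie in $\F$ and have the same first label. Their difference then has valuation $1$. The same holds for $\bar\p$ with the second label.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a coordinate in which $\oG\subset PGL_2(\overline\Z_p)$. Reduction is injective on $\oG$, which has no nontrivial normal $p$-subgroup. The stabilizer of a residue class is a $p$-group extended by a cyclic group of order prime to $p$. A nontrivial $p$-subgroup fixes exactly one class. The two fixed points of a nontrivial element of order prime to $p$ lie in different classes.

Let $p=3$. The class fixed by the rotations about $a$ has their normalizer $S_3$ as its stabilizer. So the points of $\V\cup\F\cup\E$ in this class are those of $\F_a$ and one fixed point of each of three involutions. The latter form $T_a$. The class of a vertex has cyclic stabilizer, and so contains no other such point.

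Choose an integral coordinate $z$ in which one of the three involutions is $z\mapsto-z$ and $0\in T_a$. Then $\F_a=\{\pm\vartheta\}$ with $|\vartheta|<1$, and a rotation about $a$ is $z\mapsto(z+\sqrt{-3}\,\vartheta)/(1+\sqrt{-3}\,z/\vartheta)$. Its reduction is invertible and nontrivial, so $|\vartheta|=|\sqrt{-3}|$. Rescaling $z$ gives (1).

The antipodal map $x\mapsto-1/\bar x$ commutes with $\oG$ and carries the picture at $\p$ to the picture at $\bar\p$. Two axes are adjacent when one involution reverses both. This gives (2).

Let $p=2$. Each of the five subgroups $A_4$ fixes one class. A rotation of order $3$ lies in two of these subgroups, and its poles reduce to the two corresponding classes. This gives the labels, and the vertices are treated as before. The four points with first label $a$ form a regular tetrahedron, so their differences have a common valuation. Comparing such a pair with an antipodal pair in \eqref{Echord} shows that it equals $v_\p(4/3)-v_\p(2)=1$.
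\end{proof}

\section{Positive CM results}

It suffices to check Streit's criterion on a subgroup of $\Aut(\X)$.

\begin{prop}\label{Pab}
An abelian cover of $\P^1$ with three branch points satisfies Streit's criterion. This applies when $\oG$ is cyclic. It also applies when $\oG$ is dihedral and one of $b$, $c$, $b-c$ vanishes, and when $m=2$ and $n$ is odd.
\end{prop}

\begin{proof}
By \eqref{Emult} each character occurs at most once in $H^1$. So $H^0(\Omega^1)$ cannot contain both a character and its inverse. If $b$ or $c$ is zero, then $\X$ is abelian over the $x^m$-line, and if $b=c$ it is abelian over the $x^{2m}$-line. If $m=2$ and $n$ is odd, then $G=H\times C_2^2$.
\end{proof}

\begin{prop}\label{Pten}
The curves of Table~\ref{Tcm} satisfy Streit's criterion.
\end{prop}

\begin{proof}
Let $\nu\ne0$ be a multiple of $\mu$. Put $h=h(\nu)$ and $h'=h(-\nu)$, and let $\Phi$ be the binary form with simple zeros on the support of $\nu$. By \eqref{Eforms}, the pair $\pm\nu$ contributes $\Sym^{h-1}\otimes\Sym^{h'-1}\otimes\,\Phi^{-1}$ to the $H$-invariants of $\Sym^2H^0(\Omega^1)$, as a representation of the binary polyhedral group. When $2\nu=0$ only the symmetric part occurs.

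By the Clebsch--Gordan rule, a $G$-invariant gives a semi-invariant form with the same character as $\Phi$. Its degree lies in $\{|h-h'|,|h-h'|+2,\dots,h+h'-2\}$, and is congruent to $2h-2$ modulo $4$ when $2\nu=0$. A semi-invariant of degree less than $|\oG|$ is a monomial in the forms of the three orbits. The cases with $hh'>0$ are therefore as follows.
\[
\begin{array}{c|c|c|c}
\oG&\Phi&\text{degrees}&\text{semi-invariants}\\ \hline
A_4&p_4&0&1\\
A_4&p_4t_4&2,6&t_4\\
A_4&p_4q_4&2,4&p_4,\ q_4\\
S_4&t_4&0,2&1\\
S_4&r_4&0,4,8&1,\ p_4q_4\\
S_4&r_4t_4&2,6,10,14&t_4,\ p_4q_4t_4\\
A_5&s_5&4,6,8&\text{none}\\
A_5&t_5&2,6,\dots,26&\text{none}
\end{array}
\]
For $A_4$, the forms $p_4$ and $q_4$ have the two nontrivial cubic characters. For $S_4$, the form $p_4q_4$ is invariant, while $t_4$ and $r_4$ have the sign character. So the character of $\Phi$ never occurs.
\end{proof}

\section{Negative CM results}

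\subsection{A commutator criterion}\label{Scomm}
Let $n>2$ be a power of a prime $\ell$. Let $k$ be a number field containing $\zeta_n$ over which the points of $B$ and the group $G$ are defined. Choose the coordinate so that $\infty\notin B$.

Let $\pi$ be the geometric pro-$\ell$ fundamental group of $\P^1\setminus B$ at $\infty$, with standard generators $g_i$. An element $\sigma\in\operatorname{Gal}(\bar k/k)$ with cyclotomic character $u$ acts by
\[
\sigma(g_i)=f_ig_i^uf_i^{-1},\qquad f_i\equiv\prod_{j\ne i}g_j^{w_{ij}}\pmod{[\pi,\pi]};
\]
see \cite{Ih,AI}. Here $f_i$ compares a path from $\infty$ to $x_i$ with its $\sigma$-conjugate. Evaluating it on the $\ell$-th roots of the functions $(x-x_j)/(x-x_{j'})$ shows that we may take $w_{ij}\equiv\kappa(x_i-x_j)\bmod\ell$, where $\kappa:k^\times\to\FF_\ell$ is, up to sign, the Kummer character of $\sigma$. By Kummer theory every homomorphism $\kappa$ arises in this way.

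Let $\chi:\pi\to R^\times$ be a character, put $t_i=\chi(g_i)-1$, and let $\mathfrak a$ be the ideal generated by the $t_i$. A cocycle $c$ for $\chi$ is a vector $(c_i)=(c(g_i))$ with $\sum\chi(g_1\cdots g_{i-1})c_i=0$. Suppose that $u=1$, or that $R$ is a domain and each $\chi(g_i)$ is an $n$-th root of unity other than $1$. Then $c(g_i^u)=c_i$, and the cocycle rule gives
\begin{equation}\label{Efirst}
(c\circ\sigma)_i=\chi(f_i)c_i-t_i\,c(f_i)\equiv c_i+\sum_{j\ne i}w_{ij}(t_jc_i-t_ic_j)\pmod{\mathfrak a^2}.
\end{equation}

Take $R=\Z_\ell[\zeta_n]$, $\lambda=\zeta_n-1$ and $\chi(g_i)=\zeta_n^{l_i}$. The cocycles modulo the vector $(t_i/\lambda)$ form a Galois-stable lattice $T$ in the $\ell$-adic version of $H^1_\mu$, with
\[
T/\lambda T=W:=\Big\{c\in\FF_\ell^B:\sum c_i=0\Big\}\Big/\FF_\ell\cdot l,\qquad l=(l_i).
\]
By \eqref{Efirst}, the Galois image $\Gamma\subset GL(T)$ is a pro-$\ell$ group. For each $\kappa$ it contains an element congruent to $1+\lambda L_\kappa$ modulo $\lambda^2$, where
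\begin{equation}\label{EL}
(L_\kappa c)_i=\sum_{j\ne i}w_{ij}(l_jc_i-l_ic_j),\qquad w_{ij}=\kappa(x_i-x_j).
\end{equation}

\begin{prop}\label{Pcomm}
Suppose that $\X_\mu$ has CM. Let $M$ be the largest multiplicity of an irreducible representation of $G$ in $H^1_\mu$.
\begin{enumerate}
\item If $M<\ell$, then $\Gamma$ is abelian, so all the $L_\kappa$ commute on $W$.
\item If $n=\ell$, and $L_\kappa$ and $L_{\kappa'}$ each have fewer than $\ell$ distinct eigenvalues, then they commute.
\item If $M<n$, the semisimple part of each $L_\kappa$ commutes with every $L_{\kappa'}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{LCM}(3), the pro-$\ell$ group $\Gamma$ acts semisimply and has an open normal abelian subgroup. Hence each irreducible constituent of $T\otimes\overline\Q_\ell$ is induced from a character, by the usual argument for supersolvable groups \cite[\S8.5]{Se}. Its dimension is a power of $\ell$, and is at most $M$ because $\Gamma$ commutes with $G$. This proves (1).

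In general, fix a basis adapted to these constituents in which $\Gamma$ is monomial. Let $\sigma=1+\lambda N\in\Gamma$, with $N$ reducing to $L_\kappa$. On a cycle of basis vectors of length $d\le M$, the eigenvalues of $\sigma$ form a coset of the $d$-th roots of unity. If $n=\ell$ and $d>1$, this gives $\ell$ distinct eigenvalues of $L_\kappa$. So in (2) both Galois elements are diagonal, and they commute.

In (3) we have $d<n$, so the eigenvalues of $N$ on each cycle have the same reduction. After extending scalars, Hensel's lemma lifts the projector onto a generalized eigenspace of $L_\kappa$ to an idempotent $\Pi$ which is an integral polynomial in $N$. It is $0$ or $1$ on each cycle, so it is diagonal. Its conjugates under $\Gamma$ are diagonal as well, and are congruent to $\Pi$ modulo $\lambda$. Commuting idempotents which are congruent are equal. Thus $\Pi$ commutes with $\Gamma$, and its reduction commutes with every $L_{\kappa'}$.
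\end{proof}

Adding $a_i+a_j$ to the weights $w_{ij}$ changes \eqref{EL} by a scalar on $W$. So we may compute the weights in any $k$-rational coordinate, or from determinants of homogeneous coordinates. Weight $1$ on the pairs inside a set $C$, and $0$ elsewhere, gives the operator
\[
L_C\,c=l(C)\,c|_C-c(C)\,l|_C,\qquad L_C^2=l(C)L_C,
\]
where $c(C)=\sum_{i\in C}c_i$.

For odd $\ell$ we take $k$ to be a cyclotomic field $k_0$ with $\ell$-power roots of unity adjoined, and we use two kinds of $\kappa$.
\begin{itemize}
\item Every valuation of $k_0$, read modulo $\ell$, extends to a $\kappa$. Indeed, an element of $k_0$ which is an $\ell$-th power in $k$ is a root of unity times an $\ell$-th power in $k_0$.
\item If $k_1\subset k$ is real, every homomorphism $\kappa_1:k_1^\times\to\FF_\ell$ extends to the maximal real subfield of $k$, since a nontrivial real radical extension of degree $\ell$ is not Galois. Taking $\kappa(x)=\kappa_1(x\bar x)$ and using \eqref{Echord}, we obtain the weights $\kappa_1(1-\cos\theta_{ij})$.
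\end{itemize}

\subsection{Prime power level}
In formulas for operators on $W$, the letters $v,f,e$ stand for the numerators $l_i$ modulo $\ell$. We write $\delta_i$ and $\one_C$ for indicator vectors.

We use the following computation twice. Suppose that some branch points, all with $l_i=l_0\ne0$, are labelled by the oriented edges of $K_4$ or $K_5$. Let $L=\sum_aL_{(a,*)}$ and $L'=\sum_aL_{(*,a)}$. For distinct $a,b,b'$ we have
\begin{equation}\label{EK}
[L,L'](\delta_{(a,b)}-\delta_{(a,b')})=l_0^2\,(\one_{(b',*)}-\one_{(b,*)}),
\end{equation}
which is nonzero in $W$.

\begin{prop}\label{Podd}
No curve of odd level in Table~\ref{Tmin} has CM.
\end{prop}

\begin{proof}
Suppose that such a curve has CM, and take $k_0=\Q(\zeta_{120})$.

\textbf{i) $\oG=A_4$.} The values of $1-\cos\theta$ are $\frac43$ within $\V$ or $\F$; $\frac23$ and $2$ between $\V$ and $\F$; $1$ and $2$ within $\E$; and $1\mp1/\sqrt3$ between $\V\cup\F$ and $\E$. The last value has square $\frac23(2\mp\sqrt3)$. The numbers $2$, $3$, $2-\sqrt3$ are independent modulo $\ell$-th powers in $\Q(\sqrt3)$. The dual homomorphisms give, up to scalars, the operators
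\[
L_2=L_\V+L_\F+\sum_{\{p,-p\}\subset\E}L_{\{p,-p\}},\qquad L_3=\sum_{p\in\V}L_{\{p,-p\}},
\]
where $-p$ is the antipode, and an operator $L_u$ with weights $\operatorname{sgn}\cos\theta$ between $\V\cup\F$ and $\E$ and $0$ elsewhere.

Put the points of $\E$ on the Cartesian axes. Let $\mathbf a,\mathbf b,\mathbf c$ be the sign of the first Cartesian coordinate, restricted to $\V,\F,\E$ respectively. Then
\[
\begin{array}{c|ccc}
&\mathbf a&\mathbf b&\mathbf c\\ \hline
L_2&4v\,\mathbf a&4f\,\mathbf b&2e\,\mathbf c\\
L_3&f(\mathbf a+\mathbf b)&v(\mathbf a+\mathbf b)&0\\
L_u&-4e\,\mathbf c&-4e\,\mathbf c&-2(v\mathbf a+f\mathbf b)
\end{array}
\]
and therefore
\[
[L_2,L_3]\mathbf a=4f(f-v)\mathbf b,\quad [L_2,L_u]\mathbf a=8e(2v-e)\mathbf c,\quad [L_3,L_u]\mathbf c=-4vf(\mathbf a+\mathbf b).
\]

Let $n=\ell$. As $\mu$ is unlisted, we may assume $v\ne0$. If $e=0$, then $f=-v$ and the first commutator is nonzero. If $f=0$, then $2v-e=-4e\ne0$ and the second is nonzero. Otherwise the third is nonzero. For $\ell\ge5$ this contradicts Proposition~\ref{Pcomm}(1).

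For $\ell=3$ we have $f=-v$, so $L_3$ is nilpotent. So is $L_u$, whose image is spanned by the $\oG$-translates of $\mathbf c$ and $v\mathbf a+f\mathbf b$. If $e=0$, the eigenvalues of $L_2$ are $\pm4v$. This contradicts Proposition~\ref{Pcomm}(2).

Let $n=9$. Then $\V\subset B$, and modulo $3$ we have $v=f=0$ and $e\ne0$. On the stable subspace spanned by $\mathbf a$ and $\mathbf c$, the operator $L_2$ is semisimple and does not commute with $L_u$. This contradicts Proposition~\ref{Pcomm}(3).

The same argument covers $S_4$ with $n=9$, where the cube and the octahedron play the roles of $\V\cup\F$ and $\E$. The other branch points have $l_i\equiv0$, so they do not affect \eqref{EL} on vectors vanishing at them.

\textbf{ii) $\oG=S_4$ or $A_5$, $n=\ell$, $e\ne0$.} By Lemma~\ref{Ltree}, the valuations $2v_\p$ and $2v_{\bar\p}$ over $3$ give
\begin{equation}\label{Ep}
L=\sum_a(L_{T_a}+L_{T_a\cup\F_a}),\qquad L'=\sum_a(L_{T'_a}+L_{T'_a\cup\F_a}).
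\end{equation}
Their eigenvalues lie among $0$, $2f+3e$ and $\vartheta=2f+6e$. These all vanish if $\ell=3$, because then $f=0$. So $L$ and $L'$ commute by Proposition~\ref{Pcomm}(2).

Let $b,b'$ be two neighbours of $a$, and put $c=\delta_{(a,b)}-\delta_{(a,b')}$ and $u_b=2e\one_{T'_b}+f\one_{\F_b}$. Then $Lc=\vartheta c$ and $L'c=\vartheta c+u$, where $u=u_{b'}-u_b$. So $[L,L']c=(L-\vartheta)u$. This vector has the value
\[
-e\big(2u(T_d)+u(\F_d)\big)\ \text{ on }T_d,\qquad -3e\,u_i-f\big(u(T_d)+u(\F_d)\big)\ \text{ at }i\in\F_d .
\]
It is a multiple of $l$ and vanishes on $T_a$, so it is zero.

In the Petersen graph, a neighbour $d\ne a$ of $b$ is neither equal nor adjacent to $b'$. The value on $T_d$ is then $4e^2\ne0$, a contradiction.

In $K_4$, the values on $T_b$ and $\F_b$ are $2e(f-2e)$ and $f(e+2f)$. They vanish only if $\ell=5$ and $f=2e$, and then $v=2e$. In that case take $c=\delta_p-\delta_{-p}$ with $p\in\F$, so that $Lc=2e\,c$. Let $L_u$ be defined by the same homomorphism as in i). By Proposition~\ref{Pcomm}(1), $L_uc$ lies in the image of $L$, and so is constant on $\V$. But its values on $\V$ are $\pm2v$, and both signs occur.

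\textbf{iii) $\oG=A_5$, $n=\ell$, $e=0$.} As $\mu$ is unlisted, $f\ne0$ and $\ell\ge5$. By Lemma~\ref{Ltree}(3), two conjugate primes over $2$ give the operators of \eqref{EK}. Each has at most two eigenvalues, which contradicts Proposition~\ref{Pcomm}(2).

\textbf{iv) $\oG=A_5$, $n=9$.} Here $\F\subset B$, and $l$ is supported on $\V$ modulo $3$. We work with vectors supported on $\V\cup\F$. The angle between a vertex and a face centre has $\tan\theta=\pm(3\pm\sqrt5)$. So, for $\tau=\tan(\theta/2)$, the number $\tau^{-1}-\tau$ is a unit, and hence so is $\tau$.

The unit $\tau$ is not a cube in a totally real field. Indeed, if $\tau=\eta^3$ and $t=\eta^{-1}-\eta$, then $t(t^2+3)$ is a unit, although all conjugates of $t^2+3$ exceed $1$.

The $5$-adic valuation of $1-\cos\theta=\tau\sin\theta$ is $-\frac14$. For two vertices the valuation of $1-\cos\theta$ is $0$ if they are antipodal and $-\frac12$ otherwise. So this valuation gives, up to scalars, $L=\sum_{\{p,-p\}\subset\V}L_{\{p,-p\}}$. This is a nonzero multiple of the projector onto the odd vectors on $\V$.

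Let $L'$ come from a $\kappa_1$ with $\kappa_1(\tau)\ne0$, and let $c=\delta_p-\delta_{-p}$ with $p\in\F$. Since $(1-\cos\theta)/(1+\cos\theta)=\tau^2$, the restriction of $L'c$ to $\V$ is odd and nonzero. So $LL'c\ne0=L'Lc$, which contradicts Proposition~\ref{Pcomm}(3).
\end{proof}

\begin{prop}\label{P4S}
For $\oG=S_4$, no curve $\X_\mu$ with $\mu=(v,f,\frac14)$ and $2v=2f=0$ has CM.
\end{prop}

\begin{proof}
We first check that $M\le3$. If $v=\frac12$, the forms $P$ in \eqref{Eforms} for $\pm\mu$ have even degree, so only representations of dimension at most $3$ occur. If $v=0$, the stabilizer of a point over $\V$ is cyclic of order $4$. It has four distinct eigenvalues on the four-dimensional representation $\Sym^3$, so it fixes a vector, and \eqref{Emult} gives $M\le3$. By Proposition~\ref{Pcomm}(3), it now suffices to find two idempotent operators $L_\kappa$ which do not commute.

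If $f=0$, take $k=\Q(\zeta_8)$. The group $G$ and the points of $\V\cup\E$ are defined over $k$, and $3$ is unramified. By Lemma~\ref{Ltree}, the valuations $v_\p$ and $v_{\bar\p}$ over $3$ give the operators of \eqref{EK}. They are idempotent modulo $2$.

If $f=\frac12$, take $k=\Q(\zeta_{24})$, whose normalized valuations over $3$ give the operators \eqref{Ep}. Modulo $2$, both kill every vector which vanishes on $\F$. They send $\delta_p$, for $p\in\F_a$, to $\delta_p+\one_{T_a}$ and $\delta_p+\one_{T'_a}$ respectively. So they are idempotent. For $p\in\F_a$ and $p'\in\F_b$ with $a\neq b$, their commutator sends $\delta_p+\delta_{p'}$ to $\one_{T_a}+\one_{T_b}+\one_{T'_a}+\one_{T'_b}$, which is not constant on $\E$.
\end{proof}

\subsection{The remaining curves of level $4$ and $6$}

\begin{prop}\label{P4A}
For $\oG=A_4$, the curves with $\mu=(\frac14,0,\frac12)$ and $\mu=(\frac14,\frac12,\frac12)$ do not have CM.
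\end{prop}

\begin{proof}
The function $z=p_4/q_4$ sends $\V$ to $0$ and $\F$ to $\infty$. It sends $\E$ to the cube roots of unity, with ramification index $2$. So the two curves dominate, respectively,
\[
y^4=z(z-1)/(z^2+z+1)\qquad\text{and}\qquad y^4=z(z-1)^3(z^2+z+1).
\]

Solving the first equation for $z$ gives $w^2=-3y^8+6y^4+1$. After rescaling, this is $w^2=y^8+ay^4+1$ with $a^2=-12$. It covers the elliptic curve $w^2=s^4-4s^2+2+a$, whose invariant is $j=4(10+3a)^3/(2-a)$. Exactly one prime of $\Q(\sqrt{-3})$ over $13$ divides $j$. So $j$ has no real conjugate, and the elliptic curve has no CM.

For the second curve we use a Frobenius element, as in \cite{MP}. Let $\chi$ be the character of $\FF_{13}^\times$ with $\chi(2)=i$. The numerator of the zeta function over $\FF_{13}$ has the factor
\[
\sum_{g\text{ monic}}\chi\big(g(0)g(1)^3g(3)g(9)\big)T^{\deg g}=1+c_1T+c_2T^2+c_3T^3 .
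\]
For $g=z-z_0$ with $z_0=2,4,5,6,7,8,10,11,12$, the terms are $1,i,1,-1,-i,-i,i,i,-i$. So $c_1=1$. The four values of a monic cubic are subject only to $-g(0)+(g(1)+g(3)+g(9))/3=1$. Since $\chi(-1)=-1$ and $\chi(3)=1$, we get the Jacobi sums
\[
c_3=-J(\chi,\bar\chi,\chi,\chi)=13\,J(\chi,\chi)=13(3-2i).
\]
The functional equation gives $c_2=c_3\bar c_1/13=3-2i$. The reciprocal polynomial is therefore
\[
(X-2-3i)\big(X^2+(3+3i)X+13i\big).
\]
The roots of the quadratic factor have ratio $(-4\pm3\sqrt{-17})/13$, and every positive power of this number generates $\Q(\sqrt{-17})$. The curve has good reduction at $17$, so it has no CM by Lemma~\ref{LCM}(4).
\end{proof}

\begin{prop}\label{P6A}
For $\oG=A_4$, the curves with $\mu=(\frac12,0,\frac13)$ and $\mu=(\frac12,0,\frac16)$ do not have CM.
\end{prop}

\begin{proof}
Here $h(\nu)\le6$ for all $\nu$, and $\Sym^d$ is multiplicity free under the binary tetrahedral group for $d\le5$. So each multiplicity space of $G$ in $H^1$ has dimension at most $1$, or has dimension $2$ and contains both Hodge types. Suppose that $\X_\mu$ has CM. On a space of the second kind the Mumford--Tate torus has two distinct weights. By Lemma~\ref{LCM}(3), the $2$-adic Galois image over $\Q^{\rm ab}$ is then an extension of a $2$-group by an abelian group. In particular it has no quotient $A_4$. We show that it has one.

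In a suitable coordinate the curve is $y^6=(x^4+8x)^3(x^6-20x^3-8)^j$, with $j=1$ or $2$. It is a double cover of $Y:\ s^3=x^6-20x^3-8$. Through $w=x^3-10$, the curve $Y$ is a triple cover of $E:\ w^2=s^3+108$. Let $P=(-2,-10)$ and $\Sigma=\{P,\zeta_3P,\zeta_3^2P\}\subset E$.

The map $\X_\mu\to E$ has ramification index $6$ over $\Sigma$. So pulling back double covers gives a Galois-equivariant map
\[
H^1(E\setminus\Sigma,\FF_2)\to H^1(\X_\mu,\FF_2).
\]
It is injective, because $\X_\mu\to Y$ is also branched over $x=-2$. Over $K=\Q(\zeta_3)$, the source has splitting field $K(E[2],\frac12(1-\zeta_3)P)=K(E[2],\frac12P)$.

The field $K(E[2])=K(\sqrt[3]2)$ is cubic over $K$, and $31$ splits completely in it. Modulo $31$, the number $14$ is a root of $s^3+108$, and $-2-14$ is not a square. So $P$ is not divisible by $2$ over $K(E[2])$. The Galois group over $K$ is therefore $E[2]\rtimes C_3=A_4$. It remains $A_4$ over $\Q^{\rm ab}$, since $\sqrt[3]2\notin\Q^{\rm ab}$.
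\end{proof}

\begin{prop}\label{P6S}
The three curves of level $6$ in Table~\ref{Tmin} with $\oG=S_4$ or $A_5$ do not have CM.
\end{prop}

\begin{proof}
Let $\Phi_\V$ and $\Phi_\E$ be the forms of the two orbits. The curve $\X$ is given by
\[
y_1^3=\Phi_\V^j,\qquad y_2^2=\Phi_\V^j\Phi_\E,\qquad j\in\{1,2\}.
\]
Suppose that it has CM, and let $A$ be the primitive part of its Jacobian $J$. We work over $\Q(\zeta_{120})$, at a prime $\p\mid3$.

\emph{The reduction.} Scale the forms so that they are primitive in the coordinates $z=z_a$ of Lemma~\ref{Ltree}. Then $\Phi_\V$ is a unit times $1+c_2z^2+c_4z^4+\cdots$. The reduction of $d\log\Phi_\V$ has $|\V|$ simple poles, hence $|\V|-2$ zeros. It vanishes in the class of each of the $|\V|-2$ axes. So these zeros are simple, and $c_2$ is a unit. Also $\Phi_\E=z(z^2-9)\Psi(z)$, with $\Psi$ integral and $\Psi(0)$ a unit. Each axis therefore gives two kinds of components.
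\begin{itemize}
\item Put $z=\vartheta t$, where $\vartheta^2$ is a suitable unit times $(\zeta_3-1)^3$. Up to units, put $y_1=1+(\zeta_3-1)s$ and $y_2=\vartheta^{3/2}tw$. The reduction is $s^3-s=t^2$, $w^2=t$.
\item Put $z=3t$ and, up to a unit, $y_2=3^{3/2}w$. On this disc $\Phi_\V$ is a cube, and we get three copies of the elliptic curve $w^2=t^3-t$. Each meets the rest of the special fibre only at $t=\infty$. We call these the \emph{leaves}.
\end{itemize}
Each kind contributes $2$ to $\dim H^1_\mu=|\V|+|\E|-2=4(|\V|-2)$. So these components account for all of $A$.

Let $\gamma$ be the cube of an inertia element which generates tame inertia. It acts trivially on the leaves. Since $\vartheta^2$ has odd valuation in the ground field, $\gamma$ acts by $w\mapsto\pm iw$ on the components of the first kind. So its eigenvalues on $T_2A$ lie in $\{1,i,-i\}$, and
\[
\sigma:=\gamma^2=2\Pi-1\quad\text{on }T_2A,
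\]
where $\Pi\in\End(T_2J)$ is the projector onto the leaves. Rescaling the forms changes $\gamma$ only by a sign on $T_2A$. In the same way, $\bar\p$ gives $\sigma'=2\Pi'-1$.

\emph{The projectors commute on $T_2A$.} The element $\gamma$ permutes the weight spaces of the Mumford--Tate torus. Its spectrum contains no coset of the $d$-th roots of unity with $d>2$, so $\sigma$ centralizes the torus. Some power of $\sigma\sigma'$ lies in the torus, and is both centralized and inverted by $\sigma$. Hence $\sigma\sigma'$ has finite order. As $\sigma\sigma'\equiv1\bmod2$, Minkowski's lemma gives $(\sigma\sigma')^2=1$. So $\Pi$ and $\Pi'$ commute on $T_2A$.

Write $H=\<\iota\>\times C_3$. Both projectors vanish on the $\iota$-invariant part of $T_2J$. So they commute on the direct summand of $T_2J$ on which $C_3$ has no invariants, and hence on the corresponding summand of $J[2]$.

\emph{The contradiction.} Let $R$ be the set of points of $\X$ over $\E$; they are fixed by $\iota$. An $\iota$-invariant element of $J[2]$ is an \'etale double cover to which $\iota$ lifts. Recording whether the lift fixes or exchanges the two points over each point of $R$ gives a vector $c\in\FF_2^R$, defined modulo constants. It can be read off on the special fibre.

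A leaf carries three points of $R$ and one node, and the four corresponding values have sum zero. The projector $\Pi$ keeps the cover on the leaves and makes it trivial on the rest of the special fibre, which is connected. So $\Pi$ acts on $c$ as $1+S$, where $S$ replaces each value by the sum over the three points of $R$ on the same leaf. Likewise $\Pi'$ acts as $1+S'$.

Let $c$ be supported on two of the three points over $(a,b)\in\E$. It arises by pulling back a double cover of $\X/\iota$ branched at these two points, and we may project this class to the summand without $C_3$-invariants. The points of $R$ on a leaf map bijectively to some $T_d$, and at $\bar\p$ to some $T'_d$. So $SS'c$ is nonzero exactly over the $T_d$ with $d$ adjacent to $b$, while $S'Sc$ is nonzero exactly over the $T'_d$ with $d$ adjacent to $a$. These two sets differ, both in $K_4$ and in the Petersen graph. So $\Pi$ and $\Pi'$ do not commute.
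\end{proof}

\subsection{Using $p$-adic primitives}\label{Stails}
For dihedral groups we need a second obstruction. Let $\nu$ be supported on four points of $\P^1(\Q)$, with order $n$ and $h(\nu)=1$. Let $\omega$ be the holomorphic differential belonging to $\nu$. Let $K=\Q(\zeta_n)$, and let $A$ be the primitive part of $J=\Jac\X_\nu$. Throughout this subsection we assume that $\X_\nu$ has CM.

The space $H_1(A,\Q)$ has dimension $2$ over $K$. The Mumford--Tate torus is not $K$-scalar, because $h(\nu)=1$. So $D=\End^0_K(A)$ is a quadratic \'etale $K$-algebra, and it is its own centralizer in $\End^0(\bar A)$. For an inertia element $\gamma$ over $K$, the automorphism $\bar\gamma$ normalizes $D$. Hence
\begin{equation}\label{Edich}
\text{either }\bar\gamma|_{\bar A}\in D,\text{ or the two eigenvalues of }\gamma\text{ on }H^1_\nu\text{ have ratio }-1.
\end{equation}

Now let $n=pn'$ with $p\nmid n'$. Suppose that, in some rational coordinate,
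\begin{equation}\label{Eomega}
\omega=x^{-\alpha}(1-x^d)^{-\beta}g(x)\,dx,\qquad g(x)=(1-x/x_0)^\varepsilon .
\end{equation}
Here $d\in\{1,2\}$ is prime to $p$, $0<\alpha<1$, $\alpha,\varepsilon\in\Z_p$, $v_p(\beta)=-1$ and $|x_0|_p\ge1$. Over the open unit disc, $\X_\nu$ is geometrically the cover $y_1^p=1-x^d$, $y_2^{n'}=x^l$ for some $l\not\equiv0\bmod n'$.

Let $U$ be the preimage of the disc $|x|^d\le|p|^{p/(p-1)}$. The substitution $y_1=1+(\zeta_p-1)s$, $x^d=-(\zeta_p-1)^pt^d$ shows that $U$ reduces to the normalization of
\[
s^p-s=t^d,\qquad w^{n'}=t^l .
\]
We call this curve the \emph{tail} at $x=0$. It contributes $d$ to $\dim H^1_\nu$.

\begin{lem}\label{Ltail}
Let $\gamma$ be an inertia element over $p$ with $\bar\gamma|_{\bar A}\in D$, and let $c$ be the eigenvalue of this element of $D$ on $\omega$.
\begin{enumerate}
\item If $\bar\gamma$ acts on the tail as $h\in H$, then $h^*\omega=c\,\omega$.
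\item If $d=2$, $x_0=-1$ and $\varepsilon\in\Z_p^\times$, then $\bar\gamma$ does not induce $t\mapsto-t$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\bar\gamma$ induces $t\mapsto\pm t$. On the tail it is then the reduction of an automorphism $\iota$ of the preimage of the open unit disc, lying over $x\mapsto\pm x$. We have $\iota^*\omega=c_0\,x^{-\alpha}(1-x^d)^{-\beta}g(\pm x)\,dx$ with $c_0\ne0$.

Choose a nonzero multiple $\eta\in\Z[H]$ of the projector onto $A$ such that $\bar\gamma\eta$ lifts to $\phi\in\End J$. On each connected component of $U$ choose a point $P_0$, and consider the analytic map
\[
P\longmapsto\phi[P-P_0]-\eta[\iota P-\iota P_0]\in J .
\]
It sends this component into the kernel of reduction. That kernel is an open polydisc, so the same holds over a slightly larger disc. Invariant differentials are exact on the polydisc. Pulling back, we find that $c\,\omega-\iota^*\omega$ is exact over the larger disc. Projecting to the $\nu$-eigenspace, we may take its primitive to be $x^{1-\alpha}(1-x^d)^{1-\beta}Q(x)$, with $Q$ analytic on that disc.

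For $0\le j<d$, put $a=(j+1-\alpha)/d\in\Z_p$ and
\[
m_r=\prod_{i=0}^{r-1}\frac{a+i}{a+i+1-\beta},\qquad I_j\Big(\sum_ib_ix^i\Big)=\sum_{r\ge0}b_{j+dr}\,m_r .
\]
We have $|m_r|\le|p^rr!|$, so $I_j$ is continuous on the functions analytic on the larger disc. The derivative of $x^{1-\alpha+j+dr}(1-x^d)^{1-\beta}$ is $d\cdot x^{-\alpha}(1-x^d)^{-\beta}$ times
\[
(a+r)x^{j+dr}-(a+r+1-\beta)x^{j+dr+d},
\]
and each of our functionals kills this polynomial. Therefore $I_j\big(c\,g(x)-c_0\,g(\pm x)\big)=0$.

Since $g\in1+x\Z_p[[x]]$ and $|m_r|<1$ for $r\ge1$, the number $I_0(g)$ is a unit. For the plus sign this gives $c=c_0$, which is (1). In (2), $I_1(g)\equiv\varepsilon$ is a unit as well. The minus sign would then give both $c=c_0$ and $c=-c_0$, which is impossible.
\end{proof}

\begin{cor}\label{Ctail}
Suppose that $n'$ is odd, and that $\X_\nu$ has tails with $d=1$ at two branch points. Let $\nu'$ be the prime-to-$p$ part of $\nu$. Let $w_1,w_2\in\Q/\Z$ be the generic valuations of $\prod(x-x_i)^{\nu'_i}$ on the two tails, in a fixed coordinate and with the valuation normalized on $K$. Then $w_1=w_2$.
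\end{cor}

\begin{proof}
Let $\gamma$ generate tame inertia. The coordinates $t$ are defined over $K$, so $\bar\gamma$ acts on the two tails as elements $h_1,h_2\in H$. Their values under the character $\nu$ are the two eigenvalues on $H^1_\nu$. By Kummer theory, the prime-to-$p$ part of the ratio of these values has the same order as $w_1-w_2$, which is odd. If $w_1\ne w_2$, the ratio is not $\pm1$, so $\bar\gamma|_{\bar A}\in D$ by \eqref{Edich}. But then Lemma~\ref{Ltail}(1) shows that the ratio is $1$.
\end{proof}

\subsection{Dihedral groups}
Call a pair $(b,c)$ \emph{degenerate} if it lies on one of the three lines $b=0$, $c=0$, $b=c$.

\begin{prop}\label{Pdih}
If $\oG$ is dihedral of order $2m\ge6$, $n$ is odd and $(b,c)$ is not degenerate, then $\X$ does not have CM.
\end{prop}

\begin{proof}
Suppose that $\X$ has CM. Using the map $x\mapsto x^{m/q}$, we may assume that $m=q$ is $4$ or an odd prime. We may also replace $(b,c)$ by a nondegenerate multiple. Halves of elements of odd order are taken to have odd order.

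\textbf{i) $q=4$.} After negating and repeatedly doubling $(b,c)$, we have $\frac12<\<b\>+\<c\>\le1$. Through $\xi=4x^2/(x^2+1)^2$, the curve dominates $\X_\nu$, where
\[
\nu=(\tfrac12-b-c,\ \tfrac12+\tfrac b2,\ \tfrac b2,\ c)\quad\text{at}\quad\xi=0,\infty,1,2 .
\]
Here $h(\nu)=1$. For $p=2$, the coordinates $1-\xi$ and $1-\xi/2$ put $\omega$ in the form \eqref{Eomega} with $d=1$. The two tails lie over $|\xi-1|\le|4|$ and $|\xi-2|\le|8|$. So $w_1=b$ and $w_2=3c-(b+c)$. Since $b\ne c$, this contradicts Corollary~\ref{Ctail}.

From now on $q$ is an odd prime. Through $u=x^q$, the curve dominates $\X_\nu$ for every $\nu=(\alpha,\alpha',\beta,\gamma)$ at $u=0,\infty,1,-1$ of odd order and sum zero such that $q\alpha=q\alpha'$ and $(\beta,\gamma)$ is a multiple of $(b,c)$. Split $(b,c)$ into its $q$-part and its prime-to-$q$ part. Either one of the parts is nondegenerate, or they are nonzero and lie on different lines. So one of the following four cases applies to a multiple of $(b,c)$.

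\textbf{ii) $(b,c)$ has order prime to $q$.} Let $s=\<b\>+\<c\>$. As in i) we may assume $\frac12<s\le1$. For $q=3$ we may even assume $s>\frac23$. Indeed, if $\frac12<s<\frac23$, then doubling and possibly negating gives $2-2s$ or $2s-1$, and a value at most $\frac12$ can be moved into $(\frac23,1]$ by doubling and tripling.

Thus $s>2/q$, and the interval $(1-s,1)$ contains a point $\alpha\equiv-(b+c)/2+j/q$ with $q\nmid j$. Then $\nu=(\alpha,2-s-\alpha,b,c)$ has $h(\nu)=1$. For $p=q$ it has tails with $d=1$ at $u=\pm1$, with $w_1=qb$ and $w_2=qc$. This contradicts Corollary~\ref{Ctail}.

\textbf{iii) $(b,c)$ has order $qr$ for a prime $r\ne q$, and its two parts lie on different lines.} Suppose first that the $r$-part lies on $b=c$. By symmetry we may assume that the $q$-part lies on $c=0$. Take
\[
\nu=(-\tfrac1r,\ -\tfrac1r-\tfrac1q,\ \tfrac1r+\tfrac1q,\ \tfrac1r).
\]
Then $h(\nu)=1$. For $p=q$ there are tails with $d=1$ at $u=0$ and $u=-1$, with $w_1=-q/r$ and $w_2=q/r$. This contradicts Corollary~\ref{Ctail}.

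Otherwise we may assume that the $r$-part lies on $b=0$. Take $\alpha=\frac{r-1}{2r}$ and $\alpha'=\alpha+\frac1q$. According as the $q$-part lies on $c=0$ or on $b=c$, take
\[
(\beta,\gamma)=\big(1-\tfrac1q,\ \tfrac1r\big)\qquad\text{or}\qquad(\beta,\gamma)=\big(\tfrac{q-1}{2q},\ \tfrac{q-1}{2q}+\tfrac1r\big).
\]
Then $h(\nu)=1$, and in the coordinate $x=(1-u)/(1+u)$ we have
\[
\omega=x^{-\beta}(1-x^2)^{-\alpha}(1+x)^{-1/q}\,dx .
\]

Modulo $2$ the cover is tame and the points $x=\pm1$ collide. The reduction has components over the discs $|x|\le1$ and $|x-1|\le|2|$ (see \cite{BW}), and each disc contributes $1$ to $\dim H^1_\nu$. A generator of tame inertia acts on them by elements of $H$. The ratio of its eigenvalues has the order of $\alpha+\alpha'$, namely $qr$. By \eqref{Edich}, $D$ contains an element with two distinct eigenvalues in $K$, so $D=K\times K$. Exactly one of the two minimal idempotents kills $\omega$. Hence Galois over $K$ acts trivially on $D$, and every inertia element at every prime gives an element of $D$.

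Now take $p=r$. The tail at $x=0$ has $d=2$, and $x^2/t^2$ has odd valuation in $K$. So a generator of tame inertia induces $t\mapsto-t$. This contradicts Lemma~\ref{Ltail}(2).

\textbf{iv) $(b,c)$ has order $q$.} If $b+c=0$, take $\nu=(\frac1q,-\frac1q,b,-b)$. Modulo $2$, the curve $\X_\nu$ has two components meeting in $q$ points. This contradicts Lemma~\ref{LCM}(2).

So $b+c\ne0$ and $q\ge5$. We apply \S\ref{Scomm} to $\X$, whose branch points are the $\pm\zeta$ with $\zeta^q=1$, and we let $b,c$ also denote the numerators. A valuation over $2$ gives $L_2=\sum_\zeta L_{\{\zeta,-\zeta\}}$. The vector $\delta_1-\delta_{-1}$ is an eigenvector of $L_2$ with eigenvalue $b+c$. By Proposition~\ref{Pcomm}(1), $c'=L_\kappa(\delta_1-\delta_{-1})$ lies in the image of $L_2$ for every $\kappa$. So $c'_\zeta+c'_{-\zeta}$ does not depend on $\zeta$. For $\zeta\ne1$ it equals $(c-b)\,\kappa\big(\frac{1-\zeta}{1+\zeta}\big)$.

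Comparing $\zeta^2$ with $\zeta$, we see that every $\kappa$ kills the real unit $\epsilon=1+2/(\zeta+\zeta^{-1})$. So $\epsilon=\eta^q$ for a totally real unit $\eta\ne\pm1$. As $\eta^2-1$ is a nonzero algebraic integer, some conjugate of $\eta$ has absolute value at least $\sqrt2$. But the conjugates of $\epsilon$ have absolute value at most $1+1/\sin(\pi/2q)$, which is less than $2^{q/2}$ for $q\ge5$.

\textbf{v) $(b,c)$ has order $q^j$ with $j\ge2$.} If $a=0$, a multiple of order $q$ has $b+c=0$, and iv) applies. So assume $a\ne0$. We treat all these curves at once, with $B=\{0,\infty\}\cup\{\pm\zeta:\zeta^q=1\}$.

Let $R=\Z_q[[S,S']]$ and $\mathfrak a=(S,S')$. Let $\chi$ take the value $1+S$ at the points $\zeta$, the value $1+S'$ at the points $-\zeta$, and the value $((1+S)(1+S'))^{-q/2}$ at $0$ and $\infty$. Over $\Q(\zeta_{q^\infty})$, choose Galois elements $\sigma,\tau$ whose Kummer characters modulo $q$ extend normalized valuations of $\Q(\zeta_q)$ over $2$ and over $q$. Choose a cocycle $z\equiv\delta_1-\delta_0\bmod\mathfrak a$, and put
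\[
z'=z\circ\sigma\tau-z\circ\tau\sigma,\qquad\Delta=Sz'_{-1}-S'z'_1\in R .
\]
Consider a specialization to roots of unity with $a,b,c\ne0$. If the curve has CM, its Galois image is abelian by Proposition~\ref{Pcomm}(1). Then $z'$ becomes a multiple of $(t_i)$, and $\Delta$ vanishes.

By Proposition~\ref{Pab} this happens at infinitely many points with $S=S'$. So $S-S'$ divides $\Delta$, by Weierstrass preparation. When $S'=0$, formula \eqref{Efirst} shows that Galois acts on the coordinate at $-1$ by scalars, so $z'_{-1}=0$. Thus $S'$ divides $\Delta$, and likewise so does $S$.

We compute the leading term of $\Delta$ modulo $q$ from \eqref{Efirst}. The linear terms of $\sigma$ and $\tau$ are $L_2=\sum_\zeta L_{\{\zeta,-\zeta\}}$ and $L_q=L_{B_+}+L_{B_-}$, where $B_\pm=\{x^q=\pm1\}$. Here $l$ is replaced by $S$ on $B_+$, by $S'$ on $B_-$, and by $0$ at $0$ and $\infty$. We may ignore scalars and multiples of $(t_i)$, which do not affect $\Delta$. We find
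\[
L_qL_2z=-SS'\one_{B_+}+S'^2\one_{B_-},\qquad L_2L_qz=-SS'\one_{B_+}+SS'\one_{B_-}.
\]
So the cubic term of $\Delta$ is $\pm SS'(S-S')$ modulo $q$. It follows that $\Delta$ is $SS'(S-S')$ times a unit of $R$. Hence $\Delta$ does not vanish at any nondegenerate pair, a contradiction.
\end{proof}

We can now state the main theorem in its precise form.

\begin{thm}\label{Tmain}
Let $\X$ be a generalized superelliptic curve with many automorphisms.
\begin{enumerate}
\item If $\oG$ is cyclic, then $\X$ has CM.
\item If $\oG$ is $A_4$, $S_4$ or $A_5$, then $\X$ has CM if and only if it is one of the ten curves of Table~\ref{Tcm}.
\item If $\oG$ is dihedral of order $2m$ and $n$ is odd, then $\X$ has CM if and only if $m=2$ or one of $b$, $c$, $b-c$ is zero.
\end{enumerate}
\end{thm}

\begin{proof}
The curves named have CM by Propositions~\ref{Pab} and~\ref{Pten}. In (2), an unlisted curve dominates a curve of Table~\ref{Tmin} by Lemma~\ref{Lmin}. That curve has no CM, by the result given in the last column, so Lemma~\ref{LCM}(1) applies. The rest of (3) is Proposition~\ref{Pdih}.
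\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tintro}]
Condition (1) implies (3) by Theorem~\ref{Tmain} and Proposition~\ref{Pab}. Condition (3) implies (2) by Propositions~\ref{Pab} and~\ref{Pten}. Condition (2) implies (1) by \cite{St}.
\end{proof}

\begin{rem}
For a dihedral group with $m\ge3$ and even level, Theorem~\ref{Tmain}(3) gives a necessary condition for CM: the odd part of $(b,c)$ must be degenerate. We do not know whether CM implies Streit's criterion for dihedral groups of even level.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AI} G. Anderson and Y. Ihara, \emph{Pro-$\ell$ branched coverings of $\P^1$ and higher circular $\ell$-units}, Ann. of Math. \textbf{128} (1988).

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{BW} I. Bouw and S. Wewers, \emph{Computing $L$-functions and semistable reduction of superelliptic curves}, Glasg. Math. J. \textbf{59} (2017).

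\bibitem{Co} R. Coleman, \emph{Torsion points on curves and $p$-adic abelian integrals}, Ann. of Math. \textbf{121} (1985).

\bibitem{CMc} R. Coleman and W. McCallum, \emph{Stable reduction of Fermat curves and Jacobi sum Hecke characters}, J. Reine Angew. Math. \textbf{385} (1988).

\bibitem{HQS} R. Hidalgo, S. Quispe and T. Shaska, \emph{Generalized superelliptic Riemann surfaces}, arXiv:1609.09576.

\bibitem{Ih} Y. Ihara, \emph{Profinite braid groups, Galois representations and complex multiplications}, Ann. of Math. \textbf{123} (1986).

\bibitem{MP} N. M\"uller and R. Pink, \emph{Hyperelliptic curves with many automorphisms}, arXiv:1711.06599.

\bibitem{No} D. Noulas, \emph{On periods and Jacobians of Heisenberg curves}, arXiv:2606.07315.

\bibitem{OS} A. Obus and T. Shaska, \emph{Superelliptic curves with many automorphisms and CM Jacobians}, arXiv:2006.12685.

\bibitem{RC} S. Reyes-Carocca, \emph{A note on Jacobians of quasiplatonic Riemann surfaces with complex multiplication}, arXiv:2010.08481.

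\bibitem{Se} J.-P. Serre, \emph{Linear representations of finite groups}, Springer, 1977.

\bibitem{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968).

\bibitem{Sh} G. Shimura, \emph{Abelian varieties with complex multiplication and modular functions}, Princeton University Press, 1998.

\bibitem{St} M. Streit, \emph{Period matrices and representation theory}, Abh. Math. Sem. Univ. Hamburg \textbf{71} (2001).

\bibitem{Ya} B. Yang, \emph{Special points arising from faithful metacyclic and dicyclic Galois covers of the projective line}, arXiv:2304.04557.

\bibitem{Za} Yu. Zarhin, \emph{Cyclic covers of prime power degree, jacobians and endomorphisms}, arXiv:math/0312471.

\end{thebibliography}

\end{document}
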